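\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\MRM}{\mathrm{MRM}}
\newcommand{\Span}{\mathrm{span}}

\begin{document}

\title{On the Maximal Quantum Capacity of the Discrete Beam Splitter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum communication through a discrete beam splitter on qudits of prime dimension $p$ is studied, where a helper prepares the state of the environment. Bu and Jaffe asked which environment states give the maximal quantum capacity. This maximum was known to lie between a constant and $\log p$ qubits per use. It is shown here to lie between $\frac12\log p-5$ and $\frac12\log p$ for all but an $O(p^{-1/2})$ fraction of the nontrivial beam splitters. The lower bound uses a single-qudit environment supported on a progression of rank at most two, while the upper bound allows environments entangled across uses. For every nontrivial beam splitter, including the balanced one, the maximum is at least $\frac1{12}\log p-\frac32$. Its pre-log approaches $1/2$ if and only if the height of the splitting ratio, written as a fraction modulo $p$, grows without bound. Moreover, the capacity is shown to be at most half of the magic of the environment. This halves the bound of Bu and Jaffe, and the factor $1/2$ is optimal.
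\end{abstract}

\section{Introduction}
A beam splitter mixes a signal with an environment and delivers one of its two outputs to a receiver. If a friendly party prepares the environment and takes no further action, we have communication with a passive helper \cite{KMWY}. For the optical beam splitter, a suitable environment permits quantum communication at every positive transmissivity \cite{LPGH}. Grid and comb states were used for this purpose in \cite{WangJiang,Voss}.

The discrete beam splitter is the counterpart of this device for qudits of prime dimension $p$. It was introduced in \cite{BGJ} to define a quantum convolution, and its quantum capacity was studied by Bu and Jaffe \cite{BuJaffe}. They showed that stabilizer environments give zero capacity, and that some non-stabilizer (magic) environments give a constant rate per qudit. They also bounded the capacity by a measure of magic, which can be as large as $\log p$ per qudit. They asked which states achieve the maximal capacity, and which states meet their bound. The private capacity was later studied in \cite{XiongPrivate}, and superactivation in \cite{XiongSuper}. The pure environments that give a positive capacity were characterized in \cite{SingleUse}. To our knowledge, the maximum has not been located within the range from a constant to $\log p$.

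In this paper, we determine the maximal capacity to within 5 qubits for almost all beam splitters, and we give environment states that achieve it within this gap. The value is $\frac12\log p$. We also show that no state with nonzero magic meets the bound of \cite{BuJaffe}, because that bound can always be halved. For the remaining beam splitters, the capacity is still of order $\log p$. We identify exactly when its pre-log tends to $1/2$. The answer depends on an arithmetic property of the splitting ratio, namely its height.

Several ingredients have classical origins. Our main scheme aligns the signal with the environment at the lost output, and keeps the two separable at the receiver. It is a coherent version of structured cooperative jamming \cite{HeYener,XieUlukus}, and it extends the two-level example of \cite{BuJaffe}. Our second scheme uses the fact that a sum and a difference can have different entropies \cite{LapidothPete}. The loss at small height parallels the loss at rational gains in the interference channel \cite{EtkinOrdentlich,WSV}, and our dilation lemma follows the classical argument in \cite{WSV}. To apply it to quantum states, we use strong subadditivity for commuting conditional expectations \cite{Petz,GJL}. Goodarzi \cite{Goodarzi} has already obtained sumset inequalities for quantum convolution from a monotone submodular entropy function. We include proofs of these tools in the form that we need, and do not claim them as new.

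Section \ref{Model} defines the problem. Section \ref{Upper} contains two upper bounds, and Sections \ref{Lower1} and \ref{Lower2} contain two lower bounds. They are compared in Section \ref{Gap}, and specialized to the balanced beam splitter in Section \ref{Balanced}. Section \ref{Summary} concludes. Logarithms are to base 2. We write $H$ for Shannon entropy, $S$ for von Neumann entropy, and $D(\cdot\|\cdot)$ for quantum relative entropy.

\section{System Model}
\label{Model}
Let $p$ be an odd prime. A qudit has the orthonormal basis $\{\ket{x}:x\in\F\}$. Fix $s,t\in\F$ with
\begin{align}
s^2+t^2=1,\qquad st\neq0.
\end{align}
The second condition excludes the trivial beam splitters. The beam splitter is the unitary
\begin{align}
U:\ \ket{x}_A\ket{y}_E\mapsto\ket{sx+ty}_B\,\ket{-tx+sy}_F .
\end{align}
The sender controls $A$, the helper prepares $E$, the receiver obtains $B$, and $F$ is lost.

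For $n$ uses, each of these systems consists of $n$ qudits, and $U$ acts on each pair. A state $\sigma$ of $E$ defines a channel $\Lambda_\sigma$ from $A$ to $B$. Let the input $\rho$ be purified by a system $R$ of $n$ qudits. The coherent information is
\begin{align}
I_c(\rho,\Lambda_\sigma)=S(B)-S(RB),
\end{align}
and the quantum capacity is \cite{Devetak}
\begin{align}
Q(\Lambda_\sigma)=\sup_{m\geq1}\frac1m\max_\rho I_c(\rho,\Lambda_\sigma^{\otimes m}).
\end{align}

\begin{definition}
The maximum of $Q(\Lambda_\sigma)$ over single-qudit states $\sigma$ is denoted by $Q_1$. The maximal capacity per use, over environments of any number of qudits, is
\begin{align}
\label{Qstar}
Q^*=\sup_{n,\sigma}\frac1nQ(\Lambda_\sigma)=\sup_{n,\rho,\sigma}\frac1nI_c(\rho,\Lambda_\sigma).
\end{align}
\end{definition}

The equality in (\ref{Qstar}) holds because $\Lambda_\sigma^{\otimes m}=\Lambda_{\sigma^{\otimes m}}$. We have $Q_1\leq Q^*$. Our lower bounds are on $Q_1$ and our upper bounds apply to $Q^*$.

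The magic measure used in \cite{BuJaffe} is
\begin{align}
\MRM(\sigma)=\min_\tau D(\sigma\|\tau),
\end{align}
where $\tau$ ranges over the normalized projectors onto stabilizer codes. This includes the maximally mixed state, so $\MRM(\sigma)\leq n\log p$.

\begin{definition}
The splitting ratio is $\lambda=-t^2/s^2\in\F$. Its height $h$ is the smallest integer such that $b\lambda=a$ in $\F$ for some nonzero integers $a,b$ with $|a|,|b|\leq h$.
\end{definition}

Note that $\lambda\notin\{0,1\}$ and $1\leq h<p$. The beam splitter is called balanced if $s^2=t^2$. This is equivalent to $\lambda=-1$, and to $h=1$.

\section{Upper Bounds}
\label{Upper}
Fix $n$ and put $N=n\log p$. The dimension of $B$ gives $S(B)\leq N$, and the Araki--Lieb inequality gives
\begin{align}
\label{AL}
I_c(\rho,\Lambda_\sigma)\leq S(R)=S(A).
\end{align}
Either one alone only yields $Q^*\leq\log p$. To combine them, we need to compare the entropies of different linear combinations of the inputs.

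Consider $m$ registers of $n$ qudits each, in a joint state $\omega$. A \emph{form} is a formal linear combination of the register names over $\F$, that is, a vector in $\F^m$. Let $w(z)$, $z\in\F^{2nm}$, be the Weyl operators of the whole system. For a space of forms $\cU\subseteq\F^m$, let $\cP_\cU$ be the Hilbert--Schmidt projection onto
\begin{align}
\label{Algebra}
\Span\{w(z):z\in\cU\otimes\F^{2n}\},
\end{align}
and define
\begin{align}
\sH(\cU)=S(\cP_\cU\,\omega)+(2\dim\cU-m)N.
\end{align}
For a list of forms, $\sH$ is evaluated on their span. In particular, multiplying a form by a nonzero scalar does not change $\sH$. We call forms, or spaces of forms, \emph{independent} if they involve disjoint sets of registers which are in a product state.

\begin{lemma}
\label{Polymatroid}
The function $\sH$ has the following properties.
\begin{itemize}
\item[(a)] $0\leq\sH(\cU)\leq2N\dim\cU$, and $\sH(\cU)\leq\sH(\cV)$ if $\cU\subseteq\cV$.
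\item[(b)] $\sH(\cU)+\sH(\cV)\geq\sH(\cU+\cV)+\sH(\cU\cap\cV)$.
\item[(c)] $\sH(\cU)$ depends only on the state of the registers involved in $\cU$, and it is additive over independent spaces.
\item[(d)] A list of $k$ distinct registers has $\sH$ equal to their joint von Neumann entropy plus $kN$. The same holds for the outputs $B$ and $F$, represented by the forms $sA+tE$ and $-tA+sE$.
\end{itemize}
\end{lemma}
\begin{proof}
The proof is in Appendix \ref{AppPoly}.
\end{proof}

Our first bound holds for each environment separately.

\begin{theorem}
\label{MagicBound}
Every state $\sigma$ of $n$ qudits satisfies
\begin{align}
Q(\Lambda_\sigma)\leq\tfrac12\MRM(\sigma).
\end{align}
In particular, $Q^*\leq\frac12\log p$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{Polymatroid}(b) to $\Span(R,sA+tE)$ and $\Span(R,A)$. Their sum is $\Span(R,A,E)$ and their intersection is $\Span(R)$. Since $RA$ is pure and in a product state with $E$, part (d) gives
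\begin{align}
S(RB)\geq S(A)+S(\sigma).
\end{align}
Hence $I_c\leq N-S(A)-S(\sigma)$. Adding (\ref{AL}), we get
\begin{align}
\label{Half}
2I_c(\rho,\Lambda_\sigma)\leq N-S(\sigma).
\end{align}

Now let $\tau$ attain $\MRM(\sigma)$, and let its rank be $p^k$. Then $\sigma$ is supported in the range of $\tau$, and $\MRM(\sigma)=k\log p-S(\sigma)$. A Clifford unitary applied to both inputs of the beam splitter amounts to a Clifford unitary on each output \cite{BGJ,BuJaffe}. Thus a Clifford change of $\sigma$ preserves the capacity, and we may assume that
\begin{align*}
\sigma=\sigma'\otimes\proj{0}^{\otimes(n-k)}
\end{align*}
for a state $\sigma'$ of $k$ qudits.

On the last $n-k$ qudits, the channel measures the input in the computational basis and relabels the outcome. Consider $m$ copies of the channel. Let $x$ collect all these outcomes, with distribution $P$, and let $\rho_x$ be the state of the other input qudits given $x$. Given $x$, these qudits are still purified by $R$. The entropy of $x$ appears in both $S(B)$ and $S(RB)$, so
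\begin{align*}
I_c(\rho,\Lambda_\sigma^{\otimes m})&=\sum_xP(x)\,I_c(\rho_x,\Lambda_{\sigma'}^{\otimes m})\\
&\leq\frac m2\left(k\log p-S(\sigma')\right),
\end{align*}
by (\ref{Half}) for $mk$ qudits. Since $S(\sigma')=S(\sigma)$, the theorem follows.
\end{proof}

A rate close to $\frac12\log p$ requires the environment to add almost no entropy at $F$, while adding much entropy at $B$. We show next that this is impossible when $h$ is small. For independent forms $X$ and $Y$, let
\begin{align}
\delta(X;Y)=\sH(X+Y)-\sH(X).
\end{align}
The following are the entropic sumset inequalities of \cite{KV,Tao} for the function $\sH$.

\begin{lemma}
\label{Calculus}
Independent forms $X,Y,Z$ satisfy
\begin{align}
\label{C1}
0\leq\delta(X;Y)&\leq\delta(X;Y+Z)\leq\delta(X;Y)+\delta(X;Z),\\
\label{C2}
\delta(X;Y)&\leq\delta(X;Z)+\delta(Z;Y).
\end{align}
Moreover, if $Z$ is independent of $\Span(T,T')$, then
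\begin{align}
\label{C3}
\sH(T+T')\leq\sH(T+Z)+\sH(T'-Z)-\sH(Z).
\end{align}
\end{lemma}
\begin{proof}
The proof is in Appendix \ref{AppCalculus}.
\end{proof}

An independent copy of a form is the same form on new registers, which are prepared independently in the same state.

\begin{lemma}
\label{Dilation}
Let $W'$ be an independent copy of a form $W$. Then
\begin{align}
\label{Gdef}
\delta(W;\lambda W')\leq G\,\delta(W;W')
\end{align}
holds with $G=4+14\log h$. If $\lambda=-1$, it holds with $G=2$.
\end{lemma}
\begin{proof}
The proof is in Appendix \ref{AppDilation}.
\end{proof}

Lemma \ref{Dilation} cannot be applied to the environment directly, because a good code need not make $\delta(E;E')$ small. We apply it to a sum of copies of the environment, with the number of copies chosen by the pigeonhole principle.

\begin{theorem}
\label{HeightBound}
A beam splitter of height $h$ satisfies
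\begin{align}
Q^*\leq\left(\tfrac12-2^{-20}h^{-56}\right)\log p.
\end{align}
\end{theorem}
\begin{proof}
Fix $n,\rho,\sigma$ and write $I=I_c(\rho,\Lambda_\sigma)$. Coherent information is convex in the channel, so we may assume that $\sigma$ is pure. Then $S(RB)=S(F)$. Put $Y=-(s/t)E$. The forms representing $F$ and $B$ are nonzero multiples of $A+Y$ and $A+\lambda Y$, respectively. With
\begin{align*}
\Delta=\delta(A;Y)=S(F)-S(A)\geq0,
\end{align*}
we therefore have
\begin{align}
\label{Idelta}
I=S(B)-S(F)=\delta(A;\lambda Y)-\Delta.
\end{align}
Also $I\leq N-S(A)-\Delta$. Adding (\ref{AL}) gives
\begin{align}
\label{First}
2I\leq N-\Delta.
\end{align}

Let $W_k$ be the sum of $k$ independent copies of $Y$, on new registers. By Lemma \ref{Polymatroid}, $N\leq\sH(W_1)$ and $\sH(W_k)\leq2N$. Thus for each integer $L\geq1$ there is some $k\in\{1,2,4,\dots,2^{L-1}\}$ with
\begin{align*}
\sH(W_{2k})-\sH(W_k)\leq N/L.
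\end{align*}
Let $W=W_k$, and let $W'$ be an independent copy of it. Then $\delta(W;W')\leq N/L$, and
\begin{align*}
\delta(A;\lambda Y)&\stackrel{(a)}{\leq}\delta(A;W)+\delta(W;\lambda Y)\\
&\stackrel{(b)}{\leq}k\Delta+\delta(W;\lambda W')\\
&\stackrel{(c)}{\leq}2^{L-1}\Delta+GN/L.
\end{align*}
Here $(a)$ is (\ref{C2}). Step $(b)$ uses (\ref{C1}), since $W$ has $k$ summands and one summand of $W'$ is a copy of $Y$. Step $(c)$ is Lemma \ref{Dilation}.

By (\ref{Idelta}), we conclude that $I\leq2^{L-1}\Delta+GN/L$. Adding $2^{L-1}$ times (\ref{First}) eliminates $\Delta$ and gives
\begin{align}
\label{General}
\frac IN\leq\frac12-\frac{1/2-G/L}{2^L+1}.
\end{align}
Take $L=\lceil4G\rceil\leq17+56\log h$. The last fraction is then at least $2^{-L-3}\geq2^{-20}h^{-56}$. The bound does not depend on $n$, $\rho$ or $\sigma$, so it holds for $Q^*/\log p$.
\end{proof}

\section{Lower Bound: Aligned Progressions}
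\label{Lower1}
Both of our schemes use an input that is diagonal in the computational basis, and an environment in a coherent superposition. We first compute the rate of such a scheme, and then choose the two distributions.

\subsection{Preparation of the states}
Let $X$ and $Y$ be independent random variables in $\F$. The sender and the helper use
\begin{align*}
\rho=\sum_xP_X(x)\proj{x},\quad
\ket{\sigma}=\sum_y\sqrt{P_Y(y)}\,\ket{-ty/s}.
\end{align*}

\begin{lemma}
\label{Rate}
These states satisfy
\begin{align}
I_c(\rho,\Lambda_\sigma)=H(X+\lambda Y)-H(X+Y).
\end{align}
\end{lemma}
\begin{proof}
After the beam splitter, the joint state is
\begin{align*}
\sum_{x,y}\sqrt{P_X(x)P_Y(y)}\,\ket{x}_R\ket{s(x+\lambda y)}_B\ket{-t(x+y)}_F.
\end{align*}
The labels of $R$ and $F$ determine $(x,y)$. Hence the state of $B$ is diagonal, and $S(B)=H(X+\lambda Y)$. Since $\lambda\neq0$, the labels of $R$ and $B$ also determine $(x,y)$. Hence $S(RB)=S(F)=H(X+Y)$.
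\end{proof}

\subsection{Packing a vector scheme into one qudit}
It is convenient to design the distributions on vectors, and then to map them linearly into $\F$.

\begin{lemma}
\label{Packing}
Let $\mathbf X$ and $\mathbf Y$ be independent random vectors in $\F^d$. If $\mathbf X+\lambda\mathbf Y$ takes at most $p$ values, then
\begin{align}
Q_1\geq H(\mathbf X+\lambda\mathbf Y)-H(\mathbf X+\mathbf Y)-1.
\end{align}
\end{lemma}
\begin{proof}
Put $\mathbf V=\mathbf X+\lambda\mathbf Y$. For $\mathbf g\in\F^d$, let $K_{\mathbf g}(\mathbf v)$ count the points $\mathbf v'$ in the support of $\mathbf V$ with $\mathbf g\cdot\mathbf v'=\mathbf g\cdot\mathbf v$. Then
\begin{align*}
H(\mathbf V\,|\,\mathbf g\cdot\mathbf V)\leq\mathbb E\log K_{\mathbf g}(\mathbf V).
\end{align*}
For a uniformly random $\mathbf g$, two distinct points collide with probability $1/p$. Thus $K_{\mathbf g}(\mathbf v)$ has mean at most 2 for every $\mathbf v$ in the support. By Jensen's inequality, some $\mathbf g$ satisfies $H(\mathbf g\cdot\mathbf V)\geq H(\mathbf V)-1$.

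Apply Lemma \ref{Rate} to $X=\mathbf g\cdot\mathbf X$ and $Y=\mathbf g\cdot\mathbf Y$, and use $H(X+Y)\leq H(\mathbf X+\mathbf Y)$.
\end{proof}

\subsection{Choice of the distributions}
Suppose that $h\geq2$, and set
\begin{align}
J=\left\lceil\frac{\log p}{2\log h}\right\rceil,\qquad\ell=\left\lfloor p^{1/(2J)}\right\rfloor\leq h.
\end{align}
Let $\mathbf X$ and $\mathbf Y$ be uniform on $\{0,\dots,\ell-1\}^J$. The resulting environment is supported on a generalized arithmetic progression of rank at most $J$.

At the lost output, the two inputs are aligned. Each coordinate of $\mathbf X+\mathbf Y$ takes fewer than $2\ell$ values, so
\begin{align}
\label{Eve}
H(\mathbf X+\mathbf Y)\leq J(\log\ell+1).
\end{align}
At the receiver, they can be separated. Indeed, suppose that $u+\lambda v=0$ for integers $u,v$ with $|u|,|v|<\ell$. If one of them is nonzero then both are, which contradicts the definition of $h$. Hence $\mathbf X+\lambda\mathbf Y$ is uniform on $\ell^{2J}\leq p$ values, and
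\begin{align}
\label{Bob}
H(\mathbf X+\lambda\mathbf Y)=2J\log\ell.
\end{align}

\begin{theorem}
\label{Aligned}
A beam splitter of height $h\geq2$ satisfies
\begin{align}
Q_1\geq\frac12\log p-2\left\lceil\frac{\log p}{2\log h}\right\rceil-1.
\end{align}
\end{theorem}
\begin{proof}
Lemma \ref{Packing} with (\ref{Eve}) and (\ref{Bob}) gives $Q_1\geq J(\log\ell-1)-1$. Since $\lfloor x\rfloor\geq x/2$ for $x\geq1$, we have $J\log\ell\geq\frac12\log p-J$.
\end{proof}

\section{Lower Bound: Unordered Pairs}
\label{Lower2}
Theorem \ref{Aligned} gives nothing when $h$ is very small. Our second scheme uses only the fact that $\lambda\notin\{0,1\}$. It lets the receiver see an ordered pair, while the lost output shows the same pair without its order.

Let $i$ and $j$ be independent and uniform on $\{1,\dots,8\}$, and let $\mathbf e_1,\dots,\mathbf e_8$ be the standard basis of $\F^8$. The vector $\mathbf e_i+\mathbf e_j$ has two preimages if $i\neq j$, and one otherwise. Thus
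\begin{align}
H(\mathbf e_i+\mathbf e_j)=6-\tfrac78.
\end{align}
If $i\neq j$, then $\mathbf e_i+\lambda\mathbf e_j$ has two different nonzero entries, and it determines $(i,j)$. The event $i=j$ has probability $1/8$ and leaves at most 3 bits of uncertainty. Thus
\begin{align}
H(\mathbf e_i+\lambda\mathbf e_j)\geq6-\tfrac38.
\end{align}

\begin{theorem}
\label{Pairs}
Every nontrivial beam splitter satisfies
\begin{align}
Q_1\geq\frac1{12}\log p-\frac32.
\end{align}
\end{theorem}
\begin{proof}
Let $J=\lfloor\frac16\log p\rfloor$. If $J=0$, the bound is negative and there is nothing to prove. Otherwise, let $\mathbf X$ and $\mathbf Y$ consist of $J$ independent copies of $\mathbf e_i$ and $\mathbf e_j$, respectively. Then $\mathbf X+\lambda\mathbf Y$ takes at most $64^J\leq p$ values. Each copy contributes at least $1/2$ to the entropy difference, so Lemma \ref{Packing} gives $Q_1\geq J/2-1$.
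\end{proof}

\section{Comparison of the Bounds}
\label{Gap}
We first treat large heights, where the gap is a constant, and then general heights.

\subsection{Case $h\geq p^{1/4}$}
Here the ceiling in Theorem \ref{Aligned} is at most 2. This gives our main result.

\begin{corollary}
\label{Main}
If $h\geq p^{1/4}$, then
\begin{align}
\tfrac12\log p-5\leq Q_1\leq Q^*\leq\tfrac12\log p.
\end{align}
The condition fails for at most $8\sqrt p$ of the nontrivial pairs $(s,t)$, of which there are at least $p-5$.
\end{corollary}
\begin{proof}
The inequalities follow from Theorems \ref{MagicBound} and \ref{Aligned}. At most $2\sqrt p$ elements of $\F$ have height below $p^{1/4}$, since we may take $b>0$ in the definition. Each $\lambda$ determines $s^2=1/(1-\lambda)$ and $t^2=1-s^2$, so it arises from at most four pairs. Finally, the circle $s^2+t^2=1$ has $p\pm1$ points, and four of them are trivial.
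\end{proof}

For these beam splitters, the progression states of Section \ref{Lower1} are therefore optimal to within 5 qubits. Entangling the environment across uses cannot gain more than this.

\begin{remark}
By Theorem \ref{MagicBound}, the bound $Q(\Lambda_\sigma)\leq\MRM(\sigma)$ of \cite{BuJaffe} is strict whenever $\MRM(\sigma)>0$. The state in Corollary \ref{Main} has $\MRM(\sigma)\leq\log p$ and $Q(\Lambda_\sigma)\geq\frac12\log p-5$. Hence the factor $1/2$ cannot be replaced by a smaller constant independent of $p$.
\end{remark}

\subsection{General height}
Theorems \ref{MagicBound} and \ref{Pairs} show that $Q_1$ and $Q^*$ are of order $\log p$ for every nontrivial beam splitter. The two bounds differ by a factor that tends to 6 as $p$ grows. The pre-log is described more precisely as follows.

\begin{corollary}
\label{Dichotomy}
If $h\geq2$, then
\begin{align}
\label{Deficit}
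2^{-20}h^{-56}\leq\frac12-\frac{Q^*}{\log p}\leq\frac12-\frac{Q_1}{\log p}\leq\frac4{\log h}.
\end{align}
Along any sequence of nontrivial beam splitters, $Q^*/\log p\to1/2$ if and only if $h\to\infty$. The same is true for $Q_1$.
\end{corollary}
\begin{proof}
The first inequality is Theorem \ref{HeightBound}, which also holds for $h=1$. By Theorem \ref{Aligned},
\begin{align*}
\frac12-\frac{Q_1}{\log p}\leq\frac1{\log h}+\frac3{\log p},
\end{align*}
and $h<p$ gives the last inequality. The statement about sequences follows from these two bounds.
\end{proof}

\section{The Balanced Beam Splitter}
\label{Balanced}
When $s^2=t^2$, every environment that is symmetric under a phase-space inversion gives zero capacity \cite{BuJaffe,SingleUse}. For the two-level environments studied in \cite{SingleUse}, the best rate decays as $p^{-3}$. General environments behave differently.

\begin{corollary}
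The balanced beam splitter satisfies
\begin{align}
\frac1{12}\log p-\frac32\leq Q_1\leq Q^*\leq\left(\frac12-\frac1{390}\right)\log p.
\end{align}
\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{Pairs}. For the upper bound, Lemma \ref{Dilation} allows $G=2$. Substitute this and $L=6$ into (\ref{General}).
\end{proof}

\section{Summary}
\label{Summary}
We have bounded the quantum capacity of the discrete beam splitter, maximized over the state of its environment. For almost all parameters, it equals $\frac12\log p$ up to 5 qubits, and single-qudit progression states achieve this. For all nontrivial parameters, it is of order $\log p$, and its pre-log tends to $1/2$ exactly when the height of the splitting ratio tends to infinity. We also obtained the optimal constant in the bound of capacity by magic. We have not determined the exact pre-log at bounded height, and the two sides of (\ref{Deficit}) decay at different rates in $h$.

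\appendices

\section{Proof of Lemma \ref{Polymatroid}}
\label{AppPoly}
The Weyl operators form an orthogonal basis. Conjugation by $w(z)$ multiplies $w(z')$ by $e^{2\pi i[z,z']/p}$, where $[\cdot,\cdot]$ is the symplectic form. Let $\cU^\circ$ be the symplectic complement of $\cU\otimes\F^{2n}$. Then
\begin{align}
\label{Twirl}
\cP_\cU\,\omega=\frac1{|\cU^\circ|}\sum_{z\in\cU^\circ}w(z)\,\omega\,w(z)^\dagger.
\end{align}
Hence $\cP_\cU$ is a quantum channel. All these projections are diagonal in the Weyl basis, so
\begin{align}
\label{Commute}
\cP_\cU\cP_\cV=\cP_{\cU\cap\cV}.
\end{align}

\emph{Part (a).} The upper bound follows from $S(\cP_\cU\omega)\leq mN$. Let $\cU\subseteq\cV$ and $r=\dim\cV-\dim\cU$. The subgroup $\cV^\circ$ has index $p^{2nr}$ in $\cU^\circ$. By (\ref{Twirl}), $\cP_\cU\omega$ is a mixture of $p^{2nr}$ unitary conjugates of $\cP_\cV\omega$. Therefore
\begin{align*}
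S(\cP_\cU\omega)\leq S(\cP_\cV\omega)+2rN,
\end{align*}
which says that $\sH(\cU)\leq\sH(\cV)$. Nonnegativity follows since $\sH(\{0\})=0$.

\emph{Part (b).} The space (\ref{Algebra}) is a unital $*$-algebra, so it contains every function of $\cP_\cU\eta$ for any state $\eta$. By (\ref{Twirl}), the support of $\cP_\cU\eta$ contains that of $\eta$. Hence
\begin{align*}
D(\eta\|\cP_\cU\eta)=S(\cP_\cU\eta)-S(\eta).
\end{align*}
Take $\eta=\cP_{\cU+\cV}\,\omega$. Data processing under $\cP_\cV$, together with (\ref{Commute}), gives
\begin{align*}
S(\cP_\cU\omega)-S(\cP_{\cU+\cV}\omega)&=D(\eta\|\cP_\cU\eta)\\
&\geq D(\cP_\cV\omega\|\cP_\cU\cP_\cV\omega)\\
&=S(\cP_{\cU\cap\cV}\omega)-S(\cP_\cV\omega).
\end{align*}
The dimension terms in $\sH$ cancel, and (b) follows.

\emph{Part (c).} The map $\cP_\cU$ replaces each register not involved in $\cU$ by a maximally mixed state. Its entropy $N$ cancels its contribution to the term $-mN$. For independent spaces, both the state and the projection factorize over the two sets of registers, so $\sH$ is additive.

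\emph{Part (d).} For a list of $k$ registers, $\cP_\cU$ keeps their joint state and makes the other $m-k$ registers maximally mixed. This gives the first statement. For the second, the beam splitter satisfies \cite{BGJ,BuJaffe}
\begin{align*}
U\big(w(\xi)\otimes w(\xi')\big)U^\dagger=w(s\xi+t\xi')\otimes w(-t\xi+s\xi').
\end{align*}
It therefore maps $w(s\xi)\otimes w(t\xi)$ to $w(\xi)\otimes I$, and $w(-t\xi)\otimes w(s\xi)$ to $I\otimes w(\xi)$. So it carries the algebras of the forms $sA+tE$ and $-tA+sE$ to the full algebras of $B$ and $F$. The claim follows from unitary invariance of the entropy.

\section{Proof of Lemma \ref{Calculus}}
\label{AppCalculus}
By Lemma \ref{Polymatroid},
\begin{align*}
\sH(X+Y)+\sH(Y)\geq\sH(X,Y)=\sH(X)+\sH(Y),
\end{align*}
so $\delta(X;Y)\geq0$. Next, apply Lemma \ref{Polymatroid}(b) to $\Span(X+Y,Z)$ and $\Span(X+Z,Y)$. Their sum is $\Span(X,Y,Z)$, and their intersection contains $X+Y+Z$. Using independence and cancelling $\sH(Y)+\sH(Z)$, we get
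\begin{align*}
\sH(X+Y)+\sH(X+Z)\geq\sH(X)+\sH(X+Y+Z).
\end{align*}
This can be written as
\begin{align}
\label{KVineq}
\delta(X+Y;Z)\leq\delta(X;Z).
\end{align}
Since $\delta(X;Y+Z)=\delta(X;Y)+\delta(X+Y;Z)$, inequality (\ref{C1}) follows from (\ref{KVineq}) and nonnegativity. The same two facts give
\begin{align*}
\delta(X;Y)&\leq\delta(X;Z)+\delta(Z+X;Y)\\
&\leq\delta(X;Z)+\delta(Z;Y),
\end{align*}
which is (\ref{C2}).

Finally, apply Lemma \ref{Polymatroid}(b) to $\Span(T+Z,T'-Z)$ and $\Span(T,T')$. Their sum is $\Span(T,T',Z)$, and their intersection contains $T+T'$. Hence
\begin{align*}
&\sH(T+Z)+\sH(T'-Z)+\sH(T,T')\\
&\qquad\geq\sH(T,T')+\sH(Z)+\sH(T+T'),
\end{align*}
which is (\ref{C3}).

\section{Proof of Lemma \ref{Dilation}}
\label{AppDilation}
Let $W,W',W''$ be independent copies of the same form. For nonzero $c\in\F$, put $f(c)=\delta(W;cW')$, and let $\varepsilon=f(1)$.

Rescaling a form and exchanging $W$ with $W'$ gives
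\begin{align}
\label{D1}
f(1/c)=f(c).
\end{align}
By (\ref{C2}),
\begin{align}
\label{D2}
f(cc')&\leq\delta(W;cW')+\delta(cW';cc'W'')\nonumber\\
&=f(c)+f(c').
\end{align}
Inequality (\ref{C3}) with $T=W$, $T'=-W'$ and $Z=W''$ gives
\begin{align}
\label{D3}
f(-1)\leq2\varepsilon.
\end{align}
This proves the statement for $\lambda=-1$.

Now let $c\notin\{0,-1\}$, and use (\ref{C3}) with $T=W+cW'$, $T'=W'$ and $Z=W''$. Together with (\ref{C1}) and (\ref{D3}), it gives
\begin{align}
\label{D4}
f(c+1)&\leq\delta(W;cW'+W'')+f(-1)\nonumber\\
&\leq f(c)+3\varepsilon.
\end{align}
In particular, $f(2)\leq4\varepsilon$. By (\ref{D2}) and (\ref{D4}), appending a binary digit to a positive integer increases $f$ by at most $7\varepsilon$, as long as the result is below $p$. By induction,
\begin{align*}
f(a)\leq(1+7\log a)\,\varepsilon,\qquad1\leq a<p.
\end{align*}
Write $\lambda=\pm a/b$ with $1\leq a,b\leq h<p$. Then (\ref{D1})--(\ref{D3}) give
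\begin{align*}
f(\lambda)\leq2\varepsilon+f(a)+f(b)\leq(4+14\log h)\,\varepsilon,
\end{align*}
which is (\ref{Gdef}).

\end{document}
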